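\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\spin}{\mathrm{spin}}
\newcommand{\diag}{\mathrm{diag}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal D}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\grH}{\mathfrak H}
\newcommand{\ba}{\mathbf a}\newcommand{\bm}{\mathbf m}
\newcommand{\bz}{\mathbf z}\newcommand{\bu}{\mathbf u}
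\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\Large\textbf{A Characterization of the Span of Siegel Theta Functions\\ by the Additive Symmetry}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Heim and Murase found an additive symmetry for the Siegel theta functions of lattices of signature $(2,m+2)$ which split two hyperbolic planes. We prove the converse: an automorphic function has this symmetry if and only if it is a limit of linear combinations of theta functions. No holomorphy, differential equation or growth condition is assumed. The equivalence holds in every signature, Witt index and level, whenever the symmetry is defined at almost all primes.

\section{Introduction}
\subsection{The main results}
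Let $S$ be a positive definite even matrix of degree $m\ge0$, and give $L=\Z^{m+4}$ the form $q(x)=x_1x_5+x_2x_4-\frac12S[x_3]$, where $x_3\in\Z^m$. A point $Z$ of
\[
\cD=\{(z,w,z')\in\grH\times\C^m\times\grH\mid 2\Im z\Im z'>S[\Im w]\}
\]
determines the positive plane spanned by the real and imaginary parts of $(\frac12S[w]-zz',z,w,z',1)$, and hence an orthogonal decomposition $\lambda=\lambda_Z+\lambda_Z^\perp$ of each vector. The Siegel theta functions
\[
\Theta_\alpha(\tau,Z)=\sum_{\lambda\in\alpha+L}\exp\bigl(2\pi i(\tau q(\lambda_Z)+\bar\tau q(\lambda_Z^\perp))\bigr)\qquad(\alpha\in L^*/L,\ \tau\in\grH)
\]
are invariant under the group $\Gamma^*(L)$ of automorphisms of $L$ which lie in the identity component of the real orthogonal group and act trivially on $L^*/L$. The main theorem of Heim and Murase \cite{HM1} says that $F=\Theta_\alpha(\tau,\cdot)$ satisfies the \emph{additive symmetry}
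\begin{equation}\label{HM}
F(pz,\sqrt p\,w,z')+\sum_{j=0}^{p-1}F\Bigl(\frac{z+j}p,\frac w{\sqrt p},z'\Bigr)
=F(z,\sqrt p\,w,pz')+\sum_{j=0}^{p-1}F\Bigl(z,\frac w{\sqrt p},\frac{z'+j}p\Bigr)
\end{equation}
for every prime $p$. We determine all solutions of these equations.

\begin{thm}\label{A}
For a continuous $\Gamma^*(L)$-invariant function $F$ on $\cD$, the following are equivalent.
\begin{enumerate}
\item[(i)] $F$ satisfies \eqref{HM} for every prime $p$.
\item[(ii)] $F$ satisfies \eqref{HM} for all but finitely many $p$.
\item[(iii)] $F$ is a locally uniform limit of finite linear combinations of the $\Theta_\alpha(\tau,\cdot)$.
\end{enumerate}
The same holds for locally integrable $F$, with limits in $L^1_{\rm loc}$.
\end{thm}

Thus the theta functions have no further linear symmetry: a compactly supported measure on $\cD$ which annihilates them also annihilates every continuous invariant solution of \eqref{HM}.

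For an arbitrary rational quadratic space $V$, the symmetry makes sense at each unramified prime where $V$ has Witt index at least two (see Section 2). Almost all primes have this property exactly when
\begin{equation}\label{hyp}
\dim V\ge5,\quad\text{or}\quad\dim V=4\text{ and }\det V\text{ is a square}.
\end{equation}
Our main result covers this whole range.

\begin{thm}\label{B}
Let $V$ satisfy \eqref{hyp}, and put $G=\SO(V)$. Let $F$ be a locally integrable function on $G(\Q)\backslash G(\A)/K$, where $K\subset G(\A_f)$ is an open compact subgroup. Then $F$ satisfies the additive symmetry at almost all primes if and only if it is a limit in $L^1_{\rm loc}$ of theta series $\sum_{v\in V}\varphi(g^{-1}v)$.
\end{thm}

Since $F$ is a function on the group, all weights are included. The condition \eqref{hyp} cannot be dropped (see \textbf{9.2}). For definite spaces we obtain, for example, the following.

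\begin{cor}\label{C}
Fix a rank and a finite set of primes. Every linear relation among the ordinary theta series of positive definite even unimodular lattices of that rank is a linear combination of additive symmetries at primes outside the set.
\end{cor}

The additive symmetry originates with Heim \cite{H}. Among holomorphic modular forms, Heim and Murase used it to characterize the Maass space \cite{HM2}, and used its multiplicative form to characterize Borcherds lifts \cite{HM3}. See \cite{FPRS} for refinements in the Siegel modular case. Other criteria for an automorphic representation to be a theta lift use degenerate Fourier coefficients (Howe \cite{Ho}, Piatetski-Shapiro \cite{PS}, Li \cite{Li}) or poles of $L$-functions (M{\oe}glin \cite{Mo}, Ginzburg, Jiang and Soudry \cite{GJS}). From the former works we borrow the idea of comparing two forms on a subgroup with dense image. The latter are used when the Witt index is at most one. Functions of arbitrary growth are reached by a Koecher principle (Proposition \ref{koecher}), in which the symmetry takes the place of holomorphy.

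\subsection{The organization of the paper}
Sections 2 and 3 contain the definitions and the direct half of Theorem \ref{B}. Section 4 deduces Theorem \ref{A}. The converse half occupies Sections 5 to 8: we prove the Koecher principle, and then treat Witt index at least two, the split quaternary space, and Witt index at most one. Section 9 gives examples.

\subsection{Notation}
Until Section 9, $V$ satisfies \eqref{hyp} and has dimension $n$ and Witt index $r$. We write $q(v)=(v,v)/2$ and $V_p=V\otimes\Q_p$, and $L$ is an even lattice in $V$. For an algebraic group $X$, put $[X]=X(\Q)\backslash X(\A)$; for unipotent $X$ this has volume one. The standard character of $\A/\Q$ is $\psi$, and $\spin$ is the spinor norm. The idele $\varpi_p$ is $p$ at $p$ and $1$ elsewhere. Positive real numbers are regarded as ideles at $\infty$. Derivatives and convolutions are taken on the right.

\section{Automorphic functions and the symmetry}
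A \emph{frame} consists of vectors $e_1,e_2,f_1,f_2$ with $(e_i,f_j)=\delta_{ij}$ and $(e_i,e_j)=(f_i,f_j)=0$. Let $V_0$ be its orthogonal complement. Write a vector as $(x,v_0,y)$, where $x$ is the column of $e$-coordinates and $y$ is the row of $f$-coordinates. Put
\[
\bm(A)(x,v_0,y)=(Ax,v_0,yA^{-1}),\qquad
\bz(t)(x,v_0,y)=\Bigl(x+t\tbinom{y_2}{-y_1},v_0,y\Bigr)
\]
for $A\in\GL_2$. Then $\bm(A)\bz(t)\bm(A)^{-1}=\bz(t\det A)$.

Given $K$, let $\Sigma$ be a finite set of places containing $\infty$ and the primes dividing $2\det L$, such that $K=K_\Sigma\prod_{p\notin\Sigma}K_p$ with $K_p=\SO(L_p)$. For $p\notin\Sigma$, identify $G(\Q_p)/K_p$ with the set of self-dual lattices in $V_p$.

Each self-dual lattice $\Lambda$ contains a frame. Given one, put
\[
M=\langle pe_1,pe_2,f_1,f_2\rangle\oplus(\Lambda\cap V_0).
\]
All these lattices $M$ are conjugate under $G(\Q_p)$, since they are isometric and have improper automorphisms. The quadratic space $M^*/M$ over $\mathbb F_p$ defines a split quadric surface. Its lines correspond to the self-dual lattices containing $M$, and they form two rulings $\cR^\pm$ of $p+1$ lines each. Every point of the quadric lies on exactly one line of each ruling. Hence
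\begin{equation}\label{rulings}
\sum_{\Lambda'\in\cR^+}1_{\Lambda'}=\sum_{\Lambda'\in\cR^-}1_{\Lambda'}.
\end{equation}

We say that a function $F$ on $[G]/K$ satisfies the \emph{additive symmetry at $p$} if, as a function of $g_pL_p$, it has equal sums over $\cR^+$ and $\cR^-$ for every $M$. In terms of any one frame of $L_p$, this means that
\begin{equation}\label{sym}
F(g)+\sum_{j=0}^{p-1}F\bigl(g\,\bz(pj)\bm(p)\bigr)
=F\bigl(g\,\bm\mat100p\bigr)+\sum_{j=0}^{p-1}F\bigl(g\,\bm\mat pj01\bigr)
\end{equation}
for (almost) all $g$, the translations being made at $p$.

Let $\cS$ be the space of locally integrable functions on $[G]$ which, for some $K$ and $\Sigma$, are $K$-invariant and satisfy \eqref{sym} for all $p\notin\Sigma$. It does not depend on $L$, so we may change $L$, shrink $K$ and enlarge $\Sigma$ as convenient. It is stable under convolution by test functions at the places of $\Sigma$.

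\section{Theta series}
Let $\varphi$ be a finite sum of functions $\varphi_\infty\otimes\varphi_f$ on $V(\A)$, with $\varphi_\infty$ continuous and rapidly decreasing, and $\varphi_f$ locally constant of compact support. Put
\[
\Theta_\varphi(g)=\sum_{v\in V}\varphi(g^{-1}v),
\]
and let $\cT$ be the closure of the space of these \emph{theta series} in $L^1_{\rm loc}([G])$. Theorem \ref{B} takes the following form.

\begin{theorem}\label{main}
{\rm(i)} A $K$-invariant element of $\cT$ satisfies \eqref{sym} for all $p\notin\Sigma$.

{\rm(ii)} We have $\cS\subset\cT$.
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
By averaging, it suffices to treat $\Theta_\varphi$ with $\varphi$ invariant under $K$. By Witt's theorem, $K_p$ is transitive on the primitive vectors of $L_p$ of given norm. So for $v\ne0$ the term $\varphi(g^{-1}v)$ depends on $\Lambda=g_pL_p$ only through the least $j$ with $p^jv\in\Lambda$. On a finite set of lattices it is therefore a linear combination of the functions $\Lambda\mapsto1_\Lambda(p^jv)$, and \eqref{rulings} applies. The term $v=0$ is constant.
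\end{proof}

The proof of (ii) begins in Section 5. Convolution by a test function preserves theta series and turns $L^1_{\rm loc}$ convergence into locally uniform convergence. Hence continuous elements of $\cT$ are locally uniform limits of theta series. Since $\cT$ is closed, we may always smooth a function before proving that it lies in $\cT$.

\section{Siegel theta functions on the tube domain}
We prove Theorem \ref{A} assuming Theorem \ref{main}. By \cite{HM1}, (iii) implies (i), so only (ii)$\Rightarrow$(iii) needs proof.

Let $K$ be the subgroup of $\SO(\widehat L)$ acting trivially on $L^*/L$, and use the standard frame of $L$. Strong approximation gives $G(\A)=G(\Q)G(\R)^+K'$ for every open subgroup $K'\subset K$ which contains $\bm(\diag(\widehat\Z^\times,1))$. Thus $F$ extends to $[G]/K$. The difference of the two sides of \eqref{sym} is invariant under such a $K'$, so it suffices to check \eqref{sym} for $g\in G(\R)^+$. There it reads
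\[
F(z,w,z')+\sum_jF\Bigl(\frac{z+pj}{p^2},\frac wp,z'\Bigr)
=F\Bigl(\frac zp,w,pz'\Bigr)+\sum_jF\Bigl(\frac zp,\frac wp,\frac{z'+j}p\Bigr),
\]
which is \eqref{HM} after replacing $(z,w)$ by $(pz,\sqrt p\,w)$. Hence $F\in\cT$.

It follows that $F$ lies in the closed span of the sums $\sum_{v\in\Gamma^*(L)v_0}\phi(g^{-1}v)$ on $G(\R)^+$, with $\phi\in C_c(V(\R))$. If $v_0\ne0$, we may rescale it to be primitive in $L^*$. By Eichler's criterion \cite[Proposition 3.3]{GHS}, its orbit consists of all primitive vectors with the same norm and the same class modulo $L$. The norm condition can be absorbed into $\phi$, and primitivity is removed by a locally finite M\"obius inversion. So $F$ lies in the closed span of the sums $\sum_{v\in\alpha+L}\phi(g^{-1}v)$; this span contains the constants.

After averaging over $\SO(2)\times\SO(m+2)$, each $\phi$ is a function of $(a,b)=(q(v_Z),-q(v_Z^\perp))\in[0,\infty)^2$. By the Stone--Weierstrass theorem, $\phi(a,b)e^{2\pi(a+b)}$ is a uniform limit of combinations of the functions $e^{2\pi i(\tau a-\bar\tau b)}$ with $\tau\in\grH$. Multiplying by $e^{-2\pi(a+b)}$ and summing over $\alpha+L$ gives (iii).\qed

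\section{A Koecher principle}
\subsection{Statement}
Suppose that $r\ge1$. Take $L=\Z e\oplus L_1\oplus\Z f$ with $e,f$ a hyperbolic pair, and $K\subset\SO(\widehat L)$. Put $V_1=L_1\otimes\Q$ and $G_1=\SO(V_1)$. Let $P$ be the stabilizer of $\Q e$ and $N\cong V_1$ its unipotent radical. Let $\ba(t)$ multiply $e$ by $t$ and $f$ by $t^{-1}$, and fix $V_1$.

Fix a Euclidean norm on $V(\R)$ with $|(v,w)|\le|v||w|$. To $g\in G(\A)$ attach the lattice $L_g=V\cap g_f\widehat L$ with the length function $|g_\infty^{-1}v|$. Let $\beta(g)$ be the number of its vectors of length at most $1$. Let $H(g)$ be the inverse length of a generator of $L_g\cap\Q e$, so that $H(\ba(t)g)=|t|H(g)$.

A \emph{sector} is a set $\{\ba(t)\omega\mid t\ge1,\ \omega\in\Omega\}$ with $\Omega\subset G(\A)$ compact. We need three facts from reduction theory.
\begin{enumerate}
\item[(R1)] On a sector $H\asymp\beta\asymp t$, and the vectors of $L_g$ outside $\Q e$ have length bounded below.
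\item[(R2)] For $\varepsilon>0$, the $g$ for which the second successive minimum of $L_g$ is at least $\varepsilon$ lie in one sector modulo $G(\Q)$.
\item[(R3)] $\beta^c$ is integrable on $[G]$ for $0\le c<n-r-1$.
\end{enumerate}
The first is immediate. For the second, a vector of length less than $1$ is isotropic. Move a shortest one into $\Q e$ and apply Mahler's criterion to the image of $L_g\cap e^\perp$ in $V_1$; if there is none, apply it to $L_g$. For the third, in Siegel coordinates $t_1\gg\dots\gg t_r\gg1$ we have $\beta\asymp\prod t_i$, and the measure is $\prod t_i^{2i-n}d^\times t_i$. When $n=2r$ there is a second, symmetric, region.

\begin{proposition}\label{koecher}
Let $F\in\cS$ be smooth. There is a continuous $E\in\cS\cap\cT$ such that $F-E=O(t)$ on every sector and $F-E=O(\beta^{3/2})$ on $[G]$.
\end{proposition}

\subsection{The nonconstant Fourier coefficients}
For $\lambda\in V_1$, let $F_\lambda$ be the Fourier coefficient of $F$ along $N$ for the character $\psi((\lambda,\cdot))$. For $p\notin\Sigma$, choose a frame of $L_p$ with $e_1=e$ and $f_1=f$. At the place $p$ put
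\[
b_p=\bm\mat100p\in G_1(\Q_p),\qquad \nu_j=\bm\mat1j01\bz(pj)\in N(\Q_p),
\]
and let $\Phi(g)=F(g)-F(gb_p)$. Then \eqref{sym} becomes
\begin{equation}\label{gradient}
\Phi(g)=\sum_{j=0}^{p-1}\Phi\bigl(g\nu_j\ba(\varpi_p)\bigr).
\end{equation}
Call $h,h'\in G_1(\A)$ \emph{$p$-neighbours} if they agree away from $p$ and $h_pL_{1,p}\cap h'_pL_{1,p}$ has index $p$ in both lattices. Up to order and to right multiplication by $\SO(L_{1,p})$, this means $h'=hb_p$. By the Cartan decomposition, chains of $p$-neighbours connect any two points of $hG_1(\Q_p)$.

\begin{lemma}\label{nonconstant}
The function $F-F_0$ is bounded on every sector.
\end{lemma}
\begin{proof}
By the Iwasawa decomposition it suffices to consider $\nu\ba(t)h\kappa$, where $\nu\in N(\A)$, $t\ge1$, and $h,\kappa$ lie in compact subsets of $G_1(\A)$ and $G(\Q_\Sigma)$. Fix distinct primes $p,\ell\notin\Sigma$.

Iterate \eqref{gradient} $k$ times, where $p^k\le t<p^{k+1}$. This writes $\Phi(\nu\ba(t)h\kappa)$ as a sum of $p^k$ values $\Phi(\nu'\ba(t\varpi_p^k)h\kappa)$, all taken on a fixed compact subset of $[G]$. Therefore
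\begin{equation}\label{step}
F_\lambda(\ba(t)h\kappa)-F_\lambda(\ba(t)h'\kappa)=O(t),
\end{equation}
uniformly in $\lambda$, whenever $h,h'$ are $p$- or $\ell$-neighbours over a given compact subset of $[G_1]$.

Some open relatively compact set $C\subset[G_1]$ meets every $G_1(\Q_\ell)$-orbit. Indeed, for a maximal split torus $T$ of $G_1$, the space $[G_1]$ is covered by $T(\R)$ times a compact set, and $T(\Z[1/\ell])$ is cocompact in $T(\R)$. Enlarge $C$ to contain the given $h$. By compactness, every $p$-neighbour of a point of $C$ returns to $C$ through a bounded number of $\ell$-neighbours.

Let $\lambda\ne0$, and let $j$ be maximal with $\lambda\in p^jh_pL_{1,p}$. If $j<0$, then $F_\lambda(\ba(t)h\kappa)=0$. Isotropic vectors span $L_{1,p}/pL_{1,p}$, so passing to a suitable $p$-neighbour lowers $j$ by one. Passing to an $\ell$-neighbour does not change $j$. Lowering $j$ and returning to $C$ alternately, we get from \eqref{step}, for $j\ge0$,
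\[
F_\lambda(\ba(t)h\kappa)\ll(j+1)t\ll t|\lambda|.
\]
Only $\lambda$ in a fixed lattice occur. The same bound holds for every derivative of $F$. Integration by parts along $N$ improves it to $O((t|\lambda|)^{-k})$ for every $k$, and we sum over $\lambda$.
\end{proof}

\subsection{The constant term}
Fix $\kappa\in G(\Q_\Sigma)$. For $t\in\A^\times/\Q^\times$ and $h\in[G_1]$ put
\[
u(t,h)=|t|^{-1}F_0(\ba(t)h\kappa),\qquad\Delta_su(t,h)=u(st,h)-u(t,h).
\]
Taking constant terms in \eqref{gradient} shows that $\Delta_{\varpi_p}u$ takes equal values at $p$-neighbours. Thus
\begin{equation}\label{const}
\Delta_{\varpi_p}u\text{ is right invariant under }G_1(\Q_p)\qquad(p\notin\Sigma).
\end{equation}

\begin{lemma}\label{constant}
For real $s>0$, the function $\Delta_su(t,h)$ is independent of $h$.
\end{lemma}
\begin{proof}
Suppose that $n\ge5$, and let $h'$ be in the image of $\Spin(V_1)(\A)$. By \eqref{const} and strong approximation, $u(t,hh')-u(t,h)$ is invariant under $t\mapsto t\Q_p^\times$ for every $p\notin\Sigma$. So it is independent of $t$, and $\Delta_su$ is invariant under $h'$.

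Suppose that $n=4$, so that $G_1=\GL_1$. Let $x,y$ be logarithmic coordinates for the real components of $t,h$. Take three primes $p_i\notin\Sigma$ congruent to $1$ modulo the level. Let $X_i,Y_i$ be the difference operators of step $\log p_i$ in $x,y$. Then $X_iY_iu=0$ by \eqref{const}. A continuous function with two incommensurable periods is constant, so $\partial_yX_iX_ju=0$ for $i\ne j$. For the same reason $\partial_x\partial_yX_iu=0$, and then $\partial_x\partial_yu$ is independent of $x$. By symmetry it is also independent of $y$, and $X_1Y_1u=0$ shows that it is zero.

In both cases $\Delta_su=\sum_\chi u_{\chi,s}(t)\chi(h)$, where $\chi$ runs over a fixed finite set of characters of $[G_1]$ of finite order. The $s$ with $u_{\chi,s}=0$ form a closed subgroup of $\R_{>0}$. If $\chi\ne1$, then $\chi$ is nontrivial on $G_1(\Q_p)$ for infinitely many $p$. For each such $p\notin\Sigma$, \eqref{const} shows that the subgroup contains the powers of $p$ congruent to $1$ modulo the level. Hence it is all of $\R_{>0}$.
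\end{proof}

\subsection{Proof of Proposition \ref{koecher}}
Put $\phi(g)=F_0(g)-H(g)F_0(\ba(H(g))^{-1}g)$. By Lemma \ref{constant}, $\phi$ is left invariant under $P(\Q)N(\A)G_1(\A)$. It vanishes where $H=1$. Hence the locally finite sum
\begin{equation}\label{cone}
E(g)=\sum_{\gamma\in P(\Q)\backslash G(\Q),\ H(\gamma g)>1}\phi(\gamma g)
\end{equation}
is continuous. Since $NG_1$ is the stabilizer of $e$, we can write
\[
E(g)=\sum_i\sum_{v\in V}\phi_i(g_\infty^{-1}v)\,1_{O_i}(g_f^{-1}v).
\]
Here the $O_i$ are the finitely many $K$-orbits of primitive isotropic vectors in $\widehat L$. Each $\phi_i$ is continuous on the punctured real cone and vanishes for $|v|\ge1$. For $g$ in a given compact set, the sum is unchanged if we replace $\phi_i$ by a suitable element of $C_c(V(\R))$, and $O_i$ by $O_i+k!\widehat L$ with $k$ large. So $E\in\cT$, and $E\in\cS$ by Theorem \ref{main}(i).

On a sector, $F-\phi=O(t)$ by Lemma \ref{nonconstant} and the definition of $\phi$. By (R1), \eqref{cone} has $O(t)$ terms with $\gamma\ne1$, and they are bounded. Thus $F'=F-E$ is $O(t)$ on sectors.

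For the global bound we use a contraction argument in the style of \cite{EMM}. Choose $p\notin\Sigma$ with $(2p+1)(9^n/p)^{3/2}\le1$. By (R2), $|F'|\le C\beta^{3/2}$ wherever the second minimum is at least $1/(2p)$.

At any other $g$, the first two minima give a basis of $L_g\cap I$ for an isotropic plane $I$. Complete this basis to a frame at $p$. The symmetry expresses $F'(g)$ as a signed sum of $2p+1$ values $F'(g')$. A vector of $L_{g'}$ of length at most $1$ pairs with the two basis vectors into $p^{-1}\Z$. It is therefore orthogonal to $I$, and so lies in $L_g$. Moreover $L_{g'}\cap I$ has index at least $p$ in $L_g\cap I$, with coset representatives of length at most $1$. Translating by these representatives gives
\[
p\,\beta(g')\le\#\{v\in L_g\mid|g_\infty^{-1}v|\le2\}\le9^n\beta(g).
\]
Induction on the integer $\beta(g)$ now yields $|F'|\le C\beta^{3/2}$ everywhere.\qed

\section{Witt index at least two}
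\subsection{Fourier--Jacobi coefficients}
For $r\ge2$ and $n\ge5$, Theorem \ref{main}(ii) follows from Proposition \ref{koecher}, (R3) and the next result, in which $n=4$ is also allowed.

\begin{proposition}\label{integrable}
If $r\ge2$, every integrable $F\in\cS$ belongs to $\cT$.
\end{proposition}

Fix a rational frame with $e_1=e$ and $f_1=f$, and take $L=\langle e_1,e_2,f_1,f_2\rangle\oplus L_0$. For $w=(w_1,w_2)\in V_0^2$, write $yw=y_1w_1+y_2w_2$ and put
\[
\bu(w)(x,v_0,y)=\bigl((x_i-(v_0+\tfrac12yw,w_i))_{i=1,2},\ v_0+yw,\ y\bigr).
\]
The elements $g=\bz(t)\bu(w)\bm(A)$ form a group $R$ containing $N$. We write $A_g=A$ and $\delta(g)=\det A$. For $k\in\Q$ let
\[
F^{(k)}(g)=\int_{\A/\Q}F(\bz(t)g)\psi(-kt)\,dt.
\]
Then
\begin{equation}\label{central}
F^{(k)}(g\bz(t))=\psi(kt\delta(g))F^{(k)}(g)\qquad(g\in R(\A)).
\end{equation}

\begin{lemma}\label{unique}
Let $F\in\cS$ be continuous. If $F^{(0)}=0$ on $R(\A)$ and $F^{(1)}=0$ on $R(\Q_\Sigma)$, then $F=0$.
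\end{lemma}
\begin{proof}
For $g\in R(\A)$ put $d(g)=\prod_{p\notin\Sigma}|\delta(g)|_p^{-1}$. By \eqref{central}, $F^{(1)}(g)=0$ unless $d(g)$ is an integer. If $d(g)=1$, it vanishes by strong approximation for $\ker\delta$. If $p\mid d(g)$, then \eqref{sym} at $g\,\bm(\varpi_p)^{-1}$ and \eqref{central} express $pF^{(1)}(g)$ by values with smaller $d$. So $F^{(1)}=0$ on $R(\A)$. For $k\ne0$ we have $F^{(k)}(g)=F^{(1)}(\bm(\diag(k,1))g)$. Hence $F=0$ on $R(\A)$.

It remains to see that $R(\A)$ has dense image in $[G]/K$. By strong approximation, it meets each $G(\R)^+$-orbit, say at $x$. The flow $\ba(t)$ on that orbit is ergodic by the Mautner phenomenon. So there are $\nu\in N(\R)$ and $b$ in the opposite parabolic subgroup, both arbitrarily close to $1$, such that $\{x\nu b\,\ba(t)\mid 0<t\le1\}$ is dense in the orbit. The elements $\ba(t)^{-1}b\,\ba(t)$ stay close to $1$. Therefore $xN(\R)\ba(\R_{>0})$ is dense in the orbit.
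\end{proof}

\subsection{Construction of theta series}
\begin{lemma}\label{construct}
Let $F\in\cS$ be smooth, with all derivatives $O(\|g\|^c)$ for one exponent $c$. Suppose that $F^{(0)}=0$ on $R(\A)$, and that $F^{(1)}$ vanishes on $R(\Q_\Sigma)$ unless $\delta(g)$ lies in a compact set $C\subset\Q_\Sigma^\times$. Then $F\in\cT$.
\end{lemma}
\begin{proof}
Let $B$ be the matrix with rows $y,\xi$, and put $\widehat\varphi(B,v_0)=\int\varphi(x,v_0,y)\psi(-\xi x)\,dx$. For the action $g\varphi=\varphi\circ g^{-1}$, the elements $\bm(A)$, $\bz(t)$ and $\bu(w)$ send $\widehat\varphi$ to
\[
|\det A|\,\widehat\varphi(BA,v_0),\qquad\psi(t\det B)\,\widehat\varphi(B,v_0),\qquad
\psi\bigl((v_0-\tfrac12yw,\xi w)\bigr)\widehat\varphi(B,v_0-yw).
\]
Poisson summation in $x$ gives $\Theta_\varphi^{(k)}(g)=\sum_{\det B=k}\sum_{v_0}\widehat{g\varphi}(B,v_0)$.

We take $\varphi$ on $V(\Q_\Sigma)$ and extend it by the functions $1_{L_p}$, $p\notin\Sigma$. Let $\Z_\Sigma$ be the ring of $\Sigma$-integers, and put $W_\varphi(g)=\widehat{g\varphi}(1,0)$. For $g\in R(\Q_\Sigma)$ we get
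\begin{equation}\label{FJtheta}
\Theta^{(1)}_\varphi(g)=\sum_{\gamma\in\SL_2(\Z_\Sigma)}\ \sum_{w\in L_0\otimes\Z_\Sigma}W_\varphi\bigl(\bu(w,0)\bm(\gamma)g\bigr).
\end{equation}
Put $W(g)=\int_{[V_0]}F^{(1)}(\bu(0,w')g)\,dw'$. The relation
\begin{equation}\label{comm}
\bu(w,0)\bu(0,w')=\bz(-(w,w'))\,\bu(0,w')\bu(w,0)
\end{equation}
gives the Fourier expansion
\begin{equation}\label{FJF}
F^{(1)}(g)=\sum_{w\in L_0\otimes\Z_\Sigma}W(\bu(w,0)g)\qquad(g\in R(\Q_\Sigma)).
\end{equation}

Let $d_j=\diag(2^{-j},2^j)\in\SL_2(\R)$. Consider the matrices in $\GL_2(\Q_\Sigma)$ with determinant in a compact neighbourhood of $C$. On this set $\SL_2(\Z_\Sigma)$ has a fundamental domain $\bigsqcup_{j\ge0}D_j$ such that all $d_j^{-1}D_j$ lie in one compact set. Let $\chi_j$ be the convolution of $1_{D_j}$ with a fixed test function of small support and integral one. Then $\sum_{j,\gamma}\chi_j(\gamma A)=1$ for $\det A\in C$. The functions $\chi_j(d_j\,\cdot)$ have a common compact support and uniformly bounded derivatives.

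Define $\varphi_j$ by
\[
\widehat\varphi_j(A,-w)=|\det A|^{-1}\chi_j(A)\,W(\bu(w,0)\bm(A)),
\]
and by $\widehat\varphi_j=0$ for noninvertible $A$. Both $W$ and $W_{\varphi_j}$ are multiplied by $\psi(t)$ under left translation by $\bz(t)\bu(0,w')$. Hence $W_{\varphi_j}(g)=\chi_j(A_g)W(g)$ on $R(\Q_\Sigma)$. By \eqref{FJtheta} and \eqref{FJF},
\begin{equation}\label{match}
\sum_j\Theta_{\varphi_j}^{(1)}=F^{(1)}\text{ on }R(\Q_\Sigma),\qquad\text{while}\quad\Theta_{\varphi_j}^{(0)}=0\text{ on }R(\A).
\end{equation}

We show that $\sum_j\Theta_{\varphi_j}$ converges on the whole group. Differentiate along $\bu(0,w')$ at the real place, and use \eqref{comm} together with $\bm(d_j)\bu(0,w')=\bu(0,2^jw')\bm(d_j)$. For $A$ in a compact set this gives
\[
W(\bu(w,0)\bm(d_jA))\ll_k2^{c'j}(1+2^j|w_\infty|)^{-k}
\]
for every $k$, and likewise for all derivatives in $A$, with $c'$ depending only on $c$. Fourier inversion, with $\xi_\infty$ rescaled by $2^j$, yields
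\[
\varphi_j(v)\ll_k2^{(c'+2)j}(1+2^j|v_\infty|)^{-k}.
\]
At the finite places, the $K$-invariance of $F$ shows that all $\varphi_j$ are supported in one lattice and are invariant under translation by another. Finally $\varphi_j(0)=0$, since a matrix with first row zero is not invertible.

So $\sum_j\Theta_{\varphi_j}$ converges locally uniformly, and its sum satisfies \eqref{sym} outside $\Sigma$. By \eqref{match} and Lemma \ref{unique}, the sum is $F$.
\end{proof}

\subsection{Proof of Proposition \ref{integrable}}
After smoothing, an integrable function has the growth required in Lemma \ref{construct}. For $v\in\Sigma$, choose a Schwartz function $\eta_v$ on $\Q_v$ whose Fourier transform has compact support and equals $1$ near $0$. Put
\[
\Pi_{v,s}F(g)=\int_{\Q_v}F(g\bz(st))\eta_v(t)\,dt\qquad(s\in\Q_v^\times).
\]
These operators are uniformly bounded on $L^1$ and preserve the growth condition. By \eqref{central}, Lemma \ref{construct} applies to $\prod_{v\in\Sigma}(\Pi_{v,s_v}-\Pi_{v,1/s_v})F$.

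As $s\to0$, the operator $\Pi_{v,s}$ tends strongly to $1$. By the mean ergodic theorem, $\Pi_{v,1/s}$ tends strongly to the projection onto the $\bz(\Q_v)$-invariant functions. By the Howe--Moore theorem and strong approximation, these are the functions invariant under $G'(\A)$, where $G'$ is the almost simple factor of $\Spin(V)$ containing $\bz$. So this projection $\Pi$ is independent of $v$, and $F-\Pi F\in\cT$.

If $n=4$, repeat the argument for $\Pi F$ with $e_2$ and $f_2$ interchanged. In all cases we are left with an element of $\cS$ invariant under $\Spin(V)(\A)$. It is a finite combination of characters $\chi\circ\spin$. For each $\chi$ that occurs, \eqref{sym} gives $\chi(\varpi_p)=1$ for all $p\notin\Sigma$. The function is therefore constant, and constants lie in $\cT$.\qed

\section{The split quaternary space}
Let $n=4$ and $r=2$. Here (R3) is too weak, and one more theta series must be subtracted. By Proposition \ref{koecher} and smoothing, we may assume that $F$ and its derivatives are $O(t)$ on sectors and $O(\beta^{3/2})$ everywhere.

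Take $L$ unimodular and $K$ a principal congruence subgroup of level $N_0$. Let $\mathbf K$ be the standard maximal compact subgroup of $G(\A)$. The planes $I=\langle e_1,e_2\rangle$ and $I'=\langle e_1,f_2\rangle$ represent the two families of isotropic planes, each of which is a projective line. Let $y(g)$ and $y'(g)$ be the inverse covolumes of $L_g\cap I$ and $L_g\cap I'$. A Siegel set is given by $y,y'\ge1/2$, with the other coordinates compact and with measure $dy\,dy'/(yy')^2$.

\begin{lemma}\label{asymp}
There is a continuous function $\xi$ on the $\Q_\Sigma$-points of the first family such that
\[
\lim_{s\to\infty}s^{-2}F(\bm(s)g)=y(g)\,\xi(g^{-1}I)\quad\text{in }L^1_{\rm loc}(G(\A)),
\]
and $F-y\xi$ is integrable on the part $y'\le y$ of the Siegel set.
\end{lemma}
\begin{proof}
Integration by parts along $\bz$ shows that $F-F^{(0)}$ is bounded on this part. For $\kappa\in\mathbf K$ and $h\in\Gamma(N_0)\backslash\SL_2(\R)$, put $f_y(h)=F^{(0)}(\bm(\sqrt y\,h)\kappa)$ if the height $\max_{\gamma\in\SL_2(\Z)}\Im(\gamma hi)$ is at most $y$, and $f_y(h)=0$ otherwise. For $p\notin\Sigma$ with $p\equiv1\bmod N_0$, \eqref{sym} gives
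\[
f_y+pf_{y/p^2}=T_pf_{y/p}+O(y^{1/2})\quad\text{in }L^2,
\]
uniformly in $\kappa$, where $T_p$ is the Hecke operator with $p+1$ terms. Indeed, the truncation matters only at heights $\asymp y$. That set has measure $O(1/y)$, and the sector bound makes every term $O(y)$ there.

Write $f_y=c(y)+f_y^0$, where $f_y^0$ has mean zero. On such functions $\|T_p\|\le2p^{3/4}$ by \cite{GJ}. If $2p^{-1/8}+p^{-3/4}<1$, induction gives $\|f_y^0\|=O(y^{7/8})$. The mean satisfies
\[
c(y)-c(y/p)=p\bigl(c(y/p)-c(y/p^2)\bigr)+O(y^{1/2}).
\]
So $c(y)=y\,c_p(y)+O(y^{1/2})$, with $c_p$ continuous and $c_p(py)=c_p(y)$. Comparing two primes shows that $c_p$ is constant. This proves the integrability and the existence of the limit, which we call $\Xi$.

The function $|\det A|^{-1}\Xi(\bm(A)\kappa)$ on $[\GL_2]$ is invariant under $\GL_2(\R)^+$. It is thus a finite combination of characters $\omega(\det A)$ of finite order. Since $\Xi$ satisfies \eqref{sym}, each $\omega$ that occurs has $(\omega(\varpi_p)-1)(\omega(\varpi_p)-p)=0$ for all $p\notin\Sigma$. Hence $\omega=1$, and $\Xi$ has the stated form.
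\end{proof}

Define $\xi'$ in the same way for the second family. Smoothing $F$ once more, we may suppose that $\xi$ and $\xi'$ are smooth. A bar will denote the $\mathbf K$-invariant mean.

For $\varphi$ smooth of compact support, the limit in Lemma \ref{asymp} for $\Theta_\varphi$ is $\int_{I(\A)}\varphi(g^{-1}x)\,dx$. A nonzero isotropic vector $v$ lies in one plane $I_v$ of the first family and one plane $I'_v$ of the second. Choose $\varphi$ so that, on the cone in $V(\Q_\Sigma)$,
\[
\varphi(v)=\rho(v)\bigl(\xi(I_v)-\bar\xi+\xi'(I'_v)\bigr).
\]
Here $\rho$ is a $\mathbf K$-invariant test function with integral one over $I(\Q_\Sigma)$, supported where all components of $v$ are nonzero. The two functions attached to $\Theta_\varphi$ are then $\xi-\bar\xi+\bar\xi'$ and $\xi'$. Subtracting $\Theta_\varphi$, we may assume that $\xi'=0$ and that $\xi$ is a constant $c$.

Put $Y(g)=\max_{\gamma\in G(\Q)}y(\gamma g)$. This is the invariant height on $\SL_2(\Z)\backslash\grH$, pulled back from one factor of the adjoint group. It is integrable on the part $y\le y'$, so $F-cY$ is integrable on $[G]$.

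Let $D$ be the difference of the two sides of \eqref{sym}, viewed as an operator. It sends integrable functions to functions of integral zero, and $DF=0$. Hence $c\int DY=0$. Now $DY$ is a translate of the compactly supported function $(T_p-p-1)Y$. For large $T$ we have $T_p1_{Y\le T}=1_{Y\le T/p}+p\,1_{Y\le pT}$, so self-adjointness gives
\[
\int_{\SL_2(\Z)\backslash\grH}(T_p-p-1)Y\,\frac{dx\,dy}{y^2}=(p-1)\log p\ne0.
\]
Therefore $c=0$. So $F$ is integrable, and Proposition \ref{integrable} applies.\qed

\section{Witt index at most one}
\subsection{Reduction}
If $r=0$, then $[G]$ is compact. If $r=1$, then $n\ge5$, one sector covers $[G]$ by (R2), and $\beta\in L^2$ by (R3). So theta series are square integrable, and by smoothing and Proposition \ref{koecher} we may assume that $F$ is too. The orthogonal projection onto the $L^2$-closure of the theta series commutes with $G(\A)$, and hence preserves $\cS$. It remains to prove that \emph{a smooth $F\in\cS\cap L^2$ orthogonal to all theta series is zero.}

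The space $[G]/K$ is open and closed in $[O(V)]/K_\Sigma\prod_{p\notin\Sigma}O(L_p)$, and we extend $F$ by zero. The extension satisfies \eqref{sym}. It is orthogonal to $\epsilon\Theta_\varphi$ for every \emph{sign character} $\epsilon$, that is, every product of the local determinants at an even number of places. By integration, it is also orthogonal to $\epsilon$ times the theta lift of any cusp form on the metaplectic group $\mathrm{Mp}_2$.

We use the following known result. It combines the bounds for the lowest occurrence in the theta tower \cite{Mo,GJS} with the fact that a first occurrence lifts back to the original representation \cite{Mo,JS}.

\begin{theorem}[\cite{Mo}, \cite{JS}, \cite{GJS}]\label{cited}
Let $U$ be a rational quadratic space of dimension $d\ge3$, and let $\sigma$ be an irreducible cuspidal automorphic representation of $O(U)$. Assume one of the following.
\begin{enumerate}
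\item[(a)] The partial standard $L$-function $L^\Sigma(s,\sigma)$, which is meromorphic, has a real pole $s>\max(d/2-2,1/2)$.
\item[(b)] An Eisenstein series on the orthogonal group of $U$ plus a hyperbolic plane, unitarily induced from $|\cdot|^s\otimes\sigma$, has a pole at $s=d/2-1$.
\end{enumerate}
Then, for some sign character $\epsilon$, the space $\epsilon\sigma$ either consists of the constants or is the theta lift of a cuspidal representation of $\mathrm{Mp}_2$.
\end{theorem}

\subsection{Cusp forms}
\begin{lemma}\label{pole}
Let $\sigma$ be an irreducible cuspidal representation of $O(V)$ whose spherical vectors satisfy \eqref{sym} at all $p\notin\Sigma$. Then {\rm(a)} holds when $\Sigma$ is large enough.
\end{lemma}
\begin{proof}
Embed a constituent of $\sigma_p|_{G(\Q_p)}$ in an unramified principal series. Its spherical vector has the form $\prod|t_i|^{s_i}$ on the maximal split torus. Applying \eqref{sym} to the frame made of the $i$th and $j$th hyperbolic pairs gives
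\[
(1-p^{1-s_i})(1-p^{-s_j})=0\qquad(i<j).
\]
So $(p^{s_i})_i=(p,\dots,p,*,1,\dots,1)$. The normalized exponents are $s_i-(n/2-i)$. Hence the Satake parameter $A_p$ arises from that of the trivial representation by replacing $p^{\pm(n/2-1)}$ with some pair $x_p^{\pm1}$.

Let $v^\pm$ be the sums of the translates of a unit spherical vector over the two rulings. Lattices in opposite rulings are neighbours, so $\langle v^+,v^-\rangle$ is $(p+1)^2$ times the value of the spherical function at a neighbour. Since $v^+=v^-$, this value is nonnegative. The sum over all neighbours acts by $p^{n/2-1}\tr A_p$. Thus $\tr A_p\ge0$.

It follows that $x_p+x_p^{-1}$ is real and at least $-np^{n/2-2}$. So $\tr A_p^k\ge-(Cp^{n/2-2})^k$ for all $k$, with $C$ depending only on $n$. Also $\tr A_p^2\ge p^{n-4}-2$ if $n\ge5$, and $\tr A_p^2=(\tr A_p-2)^2$ if $n=4$. Consider
\[
\log L^\Sigma(s,\sigma)=\sum_{p\notin\Sigma}\sum_{k\ge1}\frac{\tr A_p^k}{k\,p^{ks}}.
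\]
The negative terms have $k\ge3$. For large $\Sigma$, their sum converges for $\Re s>n/2-5/3$. At $s=(n-3)/2$, the terms $k=1,2$ together are $\gg1/p$, so the sum of the positive terms diverges. By Landau's theorem, applied to the exponential of that sum, $L^\Sigma$ has a real pole $s\ge(n-3)/2$.

This proves (a) for $n\ge5$. For $n=4$, the space $V$ is a scaled quaternion norm form, and $L^\Sigma$ is the Rankin--Selberg product of two unitary automorphic representations of the multiplicative group of the algebra. Its real poles are integers, so the pole is not at $1/2$.
\end{proof}

The projection of $F$ to an irreducible cuspidal $\sigma$ satisfies \eqref{sym}. If it were nonzero, Lemma \ref{pole} and Theorem \ref{cited} would give $F\perp\sigma$, a contradiction. So $F$ is orthogonal to all cusp forms. This completes the proof for $r=0$.

\subsection{The noncuspidal part}
Let $r=1$. Consider sums $\sum_{P(\Q)\backslash G(\Q)}\phi(\gamma g)$, where $\phi$ is continuous, $K$-invariant, left invariant under $P(\Q)N(\A)G_1(\A)$, and supported where $H\asymp1$. As in \textbf{5.4}, they are limits of theta series dominated by a multiple of $\beta$. They are therefore orthogonal to $F$. Hence the function $u(t,h)$ of \textbf{5.3} has mean zero over $h\in[G_1]$.

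By Lemma \ref{constant}, $u=\sum_\omega\omega(t)u_\omega(h)$ with characters $\omega$ of finite order. Suppose that $\omega\ne1$. By \eqref{const} and strong approximation, $u_\omega$ is a combination of characters $\chi\circ\spin$ such that $\chi(\varpi_p)=1$ whenever $p\notin\Sigma$ and $\omega(\varpi_p)\ne1$. Dirichlet's theorem forces $\chi=1$, so $u_\omega=0$. Thus
\[
F_0(\ba(t)g)=|t|F_0(g)\qquad(t\in\A^\times).
\]

Put $s_0=n/2-2$. For an irreducible $\sigma\subset L^2([O(V_1)])$, let $\mathcal E(\sigma)$ be the closed span of the residues at $s_0$ of the Eisenstein series induced from $|\cdot|^s\otimes\sigma$. By the spectral decomposition in rank one \cite{MW}, the form of $F_0$ shows that $F$ lies in the closed span of the $\mathcal E(\sigma)$. The sign characters can be omitted, because $u$ has mean zero.

Each nonzero $\mathcal E(\sigma)$ is irreducible. Indeed, $\sigma_v$ has bounded matrix coefficients, so its Langlands exponents are at most $\dim V_1/2-1=s_0$. The representation induced from $|\cdot|_v^{s_0}\otimes\sigma_v$ is then a quotient of a standard module, and has a unique irreducible quotient. The residues form a semisimple quotient of the tensor product of these representations.

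Suppose that $\mathcal E(\sigma)\ne0$ and that $\sigma$ is not a sign character. By Theorem \ref{cited}(b), $\epsilon\sigma$ is the lift to $O(V_1)$ of a cuspidal representation $\pi$ of $\mathrm{Mp}_2$. Let $\theta(\pi)$ be its lift to $O(V)$. By Rallis's tower formula \cite{R}, the constant terms of $\epsilon\theta(\pi)$ are, on the Levi subgroup, $|t|$ times elements of $\sigma$, and they are not all zero. So the projection of $\epsilon\theta(\pi)$ away from the cusp forms is a nonzero invariant subspace of $\mathcal E(\sigma)$, hence a dense one.

Since $F$ is orthogonal both to $\epsilon\theta(\pi)$ and to the cusp forms, it is orthogonal to $\mathcal E(\sigma)$. Therefore $F=0$, and Theorem \ref{main} is proved.\qed

\section{Examples}
\subsection{Even unimodular lattices}
We prove Corollary \ref{C}. Let $X$ be the set of isometry classes in the given rank. Each configuration of Section 2 gives an element $\sum_{\cR^+}[\Lambda]-\sum_{\cR^-}[\Lambda]$ of $\C[X]$. By \eqref{rulings}, it is a relation among theta series.

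Let $F$ be a function on $X$ which annihilates these elements for all primes outside the given set. Then $F\in\cS$, so $F$ is a limit of theta series with $\varphi$ invariant under $G(\R)\SO(\widehat L)$. Such a $\varphi$ depends only on the norm and the divisibility of a rational vector. By M\"obius inversion and the finiteness of $X$, the function $F$ is a linear combination of the functions $\Lambda\mapsto\#\{v\in\Lambda\mid q(v)=k\}$, $k\ge0$. Hence $F$ annihilates every relation among the theta series, and the corollary follows by duality.\qed

\subsection{Quaternary spaces of nonsquare determinant}
Let $V$ be anisotropic of dimension $4$, and suppose that the quadratic character $\chi$ attached to $\det V$ is nontrivial. Outside $\Sigma$, the symmetry is defined exactly at the primes with $\chi(\varpi_p)=1$, and $\chi\circ\spin$ satisfies it at all of them. But this character is nontrivial on the adelic stabilizer of every vector of $V$. By unfolding it is orthogonal to every theta series, so it does not lie in $\cT$. Thus Theorem \ref{B} fails without \eqref{hyp}.

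\end{document}
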